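\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\W}{\mathbb W}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spec}{\mathrm{Spec}}
\DeclareMathOperator*{\colim}{colim}

\title{Wild Betti sheaves by killing a half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Scholze's theorem that complete and continuous $\R$-filtered spectra are the universal coefficients for a Fourier equivalence of Betti sheaves, and that they form a nontrivial $\R_{>0}$-torsor over $\Spec(\mathbb Z)$. The proof presents these coefficients as the quotient of the convolution category of $\R$ by one object, the constant sheaf on a half-line. It uses no mirror symmetry, almost mathematics or singular support.
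\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Fourier transform for sheaves needs a kernel that plays the role of the exponential function. For $\ell$-adic sheaves in characteristic $p$ this is the Artin--Schreier sheaf, and for $D$-modules it is the exponential connection. Betti sheaves have no such kernel, because local systems on $\R$ are constant. In \cite{Scholze}, Scholze determines how the coefficients must be enlarged to obtain one. The answer is the category $\W$ of complete and continuous $\R$-filtered spectra.

To state this, call a presentable symmetric monoidal stable $\infty$-category $\C$ a \emph{coefficient category}. A \emph{map} of coefficient categories is a colimit-preserving symmetric monoidal functor. A sheaf $\LL\in\D(\R,\C)$ is \emph{additive} if it comes with coherent isomorphisms $\LL(x+y)\cong\LL(x)\otimes\LL(y)$ and $\LL(0)\cong 1$; see Definition~\ref{def:additive}. Here $\LL(f)$ denotes the pullback of $\LL$ along a function $f$. For a real vector space $V$ of finite dimension $d$, such a sheaf gives a Fourier transform
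\[
\F_V:\D(V,\C)\to\D(V^\ast,\C),\qquad F\mapsto p_{V^\ast!}\big(p_V^\ast F\otimes\LL(\langle v,\xi\rangle)\big).
\]

\begin{theorem}[\cite{Scholze}]\label{thm:main}\leavevmode
\begin{enumerate}
\item[{\rm (i)}] The sheaf $\exp\in\D(\R,\W)$ is additive. For every $V$, its Fourier transform $\F_V$ is an equivalence with inverse $(-1)^\ast\F_{V^\ast}[d]$.
\item[{\rm (ii)}] For every coefficient category $\C$, the space of additive sheaves $\LL\in\D(\R,\C)$ whose Fourier transform is an equivalence is the space of maps $\W\times\W\to\C$. The universal such sheaf is $(\exp,(-1)^\ast\exp)$.
\item[{\rm (iii)}] Rescaling of filtrations makes $\Spec(\W)\to\Spec(\Sph)$ an $\R_{>0}$-torsor: it induces an equivalence
\[
\W\otimes\W\cong\D(\R_{>0},\W).
\]
This torsor is nontrivial, even over $\Spec(\mathbb Z)$.
\end{enumerate}
\end{theorem}

The two factors in (ii) correspond to the two directions in which a filtration can run. The inversion formula in (i) goes back to Tamarkin \cite{Tamarkin}.

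Scholze deduces (ii) and (iii) from Vaintrob's equivalence \cite{Vaintrob}, which describes sheaves on $\R$ under convolution as almost quasicoherent sheaves on an infinitely ramified version of $\mathbb P^1/\mathbb G_m$. This equivalence is sketched in \cite{Scholze} and proved in full by Kuwagaki--Zhang \cite{KZ}. One identifies two charts with categories cut out by singular support, using the microlocal cut-off lemma, then glues them and compares tensor products. To get universality, one finally removes the overlap of the charts. Zhang \cite{Zhang} has given another proof of the equivalence in (iii), which uses the effect of the Fourier transform on singular supports.

Our proof removes the overlap first, so that there is nothing to glue. The only statement that we need about $\W$ is
\begin{equation}\label{eq:slogan}
\W\cong(\D(\R),\star)/\Sph_{(-\infty,0)}.
\end{equation}
We prove it directly from the sheaf axiom. The higher coherences of the tensor product come for free, because the half-lines, once rigidified by their compactly supported cohomology, form a poset. Given \eqref{eq:slogan}, the additivity of $\exp$ and the vanishing of its cohomology are immediate. Universality is the decomposition of $\R\setminus\{0\}$ into two half-lines, and the torsor property is the Fourier transform of one of them. Beyond formal category theory, the inputs are the six operations and the cohomology of intervals.

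Several ingredients have earlier sources. The quotient in \eqref{eq:slogan} is Tamarkin's category, and its description by filtered objects is known; see \cite[Section 4]{KSZ}, \cite[Section 4.4]{Efimov} and \cite{KZ}. The idea of evaluating sheaves on half-lines comes from these papers, and ultimately from the $\gamma$-topology of \cite{KS}. The splitting by two half-lines is that of Tamarkin's projectors \cite{Tamarkin}, \cite{DK}. Symmetric monoidal functors from posets of polyhedra to sheaves of spectra are also constructed by Bai--Hu \cite{BH}. The composition of kernels in Section~\ref{sec:fourier} is the classical one, as in \cite{Laumon} and \cite{Scholze}; we claim no novelty for it. None of these results is assumed below.

\section{The coefficients}

We write $\hom$ for mapping spectra. Let $\Fil$ be the category of functors $r\mapsto M_r$ from $(\R,\leq)$ to spectra, with Day convolution. Let $\Sph(r)\in\Fil$ be $\Sph$ in degrees $\geq r$ and zero below, so that $\hom(\Sph(r),M)=M_r$. Any symmetric monoidal functor $(\R,\geq,+)\to\C$ extends along $r\mapsto\Sph(r)$ to a map $\Fil\to\C$, by \cite[Section 4.8.1]{HA}.

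\begin{definition}
Let $\W\subset\Fil$ consist of the $M$ that are complete and continuous, meaning that
\[
\lim_{r\in\R}M_r=0\qquad\text{and}\qquad M_a\xrightarrow{\ \sim\ }\lim_{r>a}M_r\quad\text{for all }a\in\R.
\]
Let $L:\Fil\to\W$ be the left adjoint of the inclusion. The tensor product of $\W$ is the unique one for which $L$ is symmetric monoidal.
\end{definition}

The existence of this tensor product will also follow from the proof of Theorem~\ref{thm:quotient}.

We will use quotients of the following kind. For an object $P$ of a coefficient category $\C$, let $\C/P\subset\C$ consist of the $F$ with $\hom(G\otimes P,F)=0$ for all $G$. The inclusion has a left adjoint $q$, and colimit-preserving functors out of $\C/P$ are those out of $\C$ that kill all $G\otimes P$. The product $q(F\otimes G)$ makes $\C/P$ a coefficient category, $q$ a map, and the inclusion lax symmetric monoidal. Maps out of $\C/P$ are the maps out of $\C$ that kill $P$. See \cite[Section 5.5.4]{HTT} and \cite[Propositions 2.2.1.9 and 4.1.7.4]{HA}.

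For a locally compact Hausdorff space $X$, let $\D(X)$ be the category of sheaves of spectra, and put $\D(X,\C)=\D(X)\otimes\C$. For example, $\D(X,\W)$ consists of complete and continuous filtered sheaves, and contains $\D(X)$ fully faithfully, placed in degrees $\geq0$. We use $f^\ast$ and $f_!$ with base change, the projection formula and the K\"unneth equivalence $\D(X)\otimes\D(Y)\cong\D(X\times Y)$. In coherent form, these say that $\D$ is a symmetric monoidal functor on correspondences; see \cite{Volpe}, \cite{HM}. They extend to $\D(-,\C)$ by tensoring with $\C$. So do the open-closed cofibre sequences, and the fact that $\pi_![1]$ is left adjoint to $\pi^\ast$ for $\pi:\R\to\ast$.

Write $\Sph_Z$ for the extension by zero of the constant sheaf on a locally closed set $Z$, and $\delta_r=\Sph_{\{r\}}$. Every nonempty interval $I$ has $\Gamma(I,\Sph)=\Sph$. If $I$ is open, then $\Gamma_c(I,\Sph)\to\Gamma_c(\R,\Sph)=\Sph[-1]$ is an isomorphism. If $I$ is half-open or a closed half-line, then $\Gamma_c(I,\Sph)=0$.

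\section{Killing a half-line}

Let $\A=(\D(\R),\star)$, where $F\star G=\mathrm{add}_!(F\boxtimes G)$. This is a coefficient category with unit $\delta_0$, and $\pi_!:\A\to\Sp$ is a map. For nonempty open intervals $I$ and $J$, the addition $I\times J\to I+J$ is a trivial bundle with fibre $\R$, so
\begin{equation}\label{eq:conv}
\Sph_I\star\Sph_J\cong\Sph_{I+J}[-1].
\end{equation}
Put $P=\Sph_{(-\infty,0)}$ and $N=\Sph_{(0,\infty)}$. In particular $P\star N\cong\Sph_\R[-1]$, so any map that kills $P$ or $N$ also kills $\Sph_\R$. Consider the colimit-preserving functors
\[
c:\A\to\Fil,\quad c(F)_r=\Gamma_c((-\infty,r),F),\qquad\text{and}\qquad\chi=L\circ c:\A\to\W.
\]

\begin{theorem}\label{thm:quotient}
The functor $\chi$ is the quotient map $q:\A\to\A/P$ followed by a symmetric monoidal equivalence $\A/P\cong\W$.
\end{theorem}

\begin{proof}
Put $\T=\A/P$. The equivalence will be the functor
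\[
\Psi:\T\to\Fil,\qquad\Psi(F)_r=F((r,\infty))[-1].
\]

\emph{Step 1: $\Psi$ is fully faithful.} Let $\mathcal I$ be the poset of nonempty open intervals that are bounded below. The members of $\mathcal I$ contained in an open set $U$ form a disjoint union of directed posets, one exhausting each component of $U$. Thus every sheaf is right Kan extended from $\mathcal I$, and restriction of sheaves to $\mathcal I$ is fully faithful. In particular the $\Sph_I$ with $I\in\mathcal I$ generate $\A$, and \eqref{eq:conv} gives
\[
\T=\{F\mid F((-\infty,b))=0\text{ for all }b\in\R\cup\{\infty\}\}.
\]
For $F\in\T$ and $(a,b)\in\mathcal I$, Mayer--Vietoris for $\R=(-\infty,b)\cup(a,\infty)$ shows that $F((a,\infty))\to F((a,b))$ is an isomorphism. Now $(a,b)\mapsto(a,\infty)$ is left adjoint to the inclusion of the half-lines into $\mathcal I$. So presheaves on $\mathcal I$ that invert these restriction maps are equivalent, by restriction, to presheaves on the half-lines. The claim follows.

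\emph{Step 2: the image of $\Psi$ is $\W$, and $\Psi q=\chi$.} The sheaf axiom for $\R=\bigcup_r(r,\infty)$ and for $(a,\infty)=\bigcup_{r>a}(r,\infty)$ shows that $\Psi(F)$ is complete and continuous. For the converse, let $R$ be the right adjoint of $c$, and let $I$ be any nonempty open interval. The spectrum $c(\Sph_I)_r[1]$ maps isomorphically to $\Gamma_c(\R,\Sph)[1]=\Sph$ if $r>\inf I$, and vanishes otherwise. Hence, naturally in $I$ and $M\in\Fil$,
\[
c(\Sph_I)[1]=\colim_{r>\inf I}\Sph(r)\qquad\text{and}\qquad(RM)(I)[-1]=\lim_{r>\inf I}M_r.
\]
For $M\in\W$, completeness therefore gives $RM\in\T$, and continuity gives $\Psi RM=M$. So $\Psi:\T\to\W$ is an equivalence with inverse $R|_\W$. Taking the left adjoint of $R|_\W:\W\to\A$, we get $\Psi q=Lc=\chi$.

\emph{Step 3: tensor products.} Put $H_s=\Sph_{(s,\infty)}[1]$. The sections of $H_s[-1]$ on an open interval $I$ are the fibre of $\Gamma(I,\Sph)\to\Gamma(I\cap(-\infty,s],\Sph)$. They vanish if $\inf I<s$, and are $\Sph$ otherwise. Thus $H_s\in\T$, and
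\begin{equation}\label{eq:hom}
\hom(H_r,H_s)=\begin{cases}\Sph&r\geq s,\\0&r<s.\end{cases}
\end{equation}
For $r\geq s$ the generator is the natural map $H_r\to H_s$, which $\pi_!$ sends to an isomorphism.

The boundary map $\delta_0\to H_0$ has fibre $\Sph_{[0,\infty)}=\mathrm{cofib}(P\to\Sph_\R)$, which is killed by both $q$ and $\pi_!$. So $H_0$ is the unit of $\T$, and $\pi_!\delta_0\cong\pi_!H_0$. Moreover $H_r\star H_s\cong H_{r+s}$ by \eqref{eq:conv}, and this already lies in $\T$. The $H_r$ therefore span a full symmetric monoidal subcategory $\mathcal H\subset\T$, on which the lax symmetric monoidal functor $\T\subset\A\xrightarrow{\pi_!}\Sp$ is symmetric monoidal.

Let $\mathcal H'=\mathcal H\times_\Sp\{\Sph\}$ be its fibre over the unit. This is the symmetric monoidal $\infty$-category of pairs $(H_r,\alpha:\pi_!H_r\cong\Sph)$. The space of morphisms from $(H_r,\alpha)$ to $(H_s,\beta)$ is the fibre of
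\[
\mathrm{Map}(H_r,H_s)\to\mathrm{Map}(\pi_!H_r,\pi_!H_s)
\]
over the isomorphism $\beta^{-1}\alpha$. By \eqref{eq:hom}, this fibre is contractible for $r\geq s$ and empty for $r<s$. So the diagram $r\mapsto H_r$, with the isomorphisms $\pi_!H_r\cong\pi_!\Sph_\R[1]=\Sph$, is an equivalence $(\R,\geq)\cong\mathcal H'$. A symmetric monoidal structure on a poset is determined by its values on objects, so the one on $\mathcal H'$ is addition.

We have thus made $r\mapsto H_r$ a symmetric monoidal functor $(\R,\geq,+)\to\T$. It extends to a map $\Phi:\Fil\to\T$, whose right adjoint is $F\mapsto(\hom(H_r,F))_r=\Psi(F)$. By Steps 1 and 2, the equivalence $\Psi:\T\cong\W$ identifies $\Phi$ with $L$. It therefore carries the tensor product of $\T$ to one that makes $L$ symmetric monoidal, as required.
\end{proof}

\section{The exponential and its Fourier transform}\label{sec:fourier}

Every space is self-dual in correspondences, and this duality exchanges $f^\ast$ and $f_!$. Consequently
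\[
\LL\mapsto\chi_\LL=\pi_!(-\otimes\LL)
\]
identifies $\D(\R,\C)$ with the category of colimit-preserving functors $\A\to\C$. It turns an isomorphism $\LL(x+y)\cong\LL(x)\otimes\LL(y)$ into an isomorphism $\chi_\LL(F\star G)\cong\chi_\LL(F)\otimes\chi_\LL(G)$, and likewise for units and higher coherences. As in \cite[Section 5]{Scholze}, coherent additivity thus means the following.

\begin{definition}\label{def:additive}
An additive sheaf is an object $\LL\in\D(\R,\C)$ together with a symmetric monoidal structure on $\chi_\LL:\A\to\C$. We call $\chi_\LL$ its character.
\end{definition}

The sheaf $\exp\in\D(\R,\W)$ is the one defined by the filtered sheaf $r\mapsto\Sph_{(-\infty,r)}$. By definition $\chi_{\exp}=\chi$, and the fibre of $\exp$ at $r$ is $\chi(\delta_r)=\Sph(r)$. Theorem~\ref{thm:quotient} shows that $\exp$ is additive and that $\pi_!\exp=\chi(\Sph_\R)=0$. Theorem~\ref{thm:main}~(i) is now a special case of the next proposition.

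\begin{proposition}\label{prop:fourier}
For an additive sheaf $\LL\in\D(\R,\C)$, the following are equivalent.
\begin{enumerate}
\item[{\rm (a)}] $\pi_!\LL=0$.
\item[{\rm (b)}] For all $V$, the functor $\F_V$ is an equivalence with inverse $(-1)^\ast\F_{V^\ast}[d]$.
\item[{\rm (c)}] $\F_\R$ is fully faithful.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (a). By base change and additivity, $\F_{V^\ast}\F_V$ has kernel $K(v+v')$, where $K=p_{V!}\LL(\langle v,\xi\rangle)\in\D(V,\C)$. Choose dual coordinates $v_i$ and $\xi_i$. Over the open set $\{v_i\neq0\}$, we may use $\langle v,\xi\rangle$ as a fibre coordinate in place of $\xi_i$. So $K$ is constant there, with value $\pi_!\LL[1-d]=0$. These open sets cover $V\setminus\{0\}$, and the fibre of $K$ at $0$ is $\Gamma_c(V^\ast,1)=1[-d]$. Hence $K=\delta_0[-d]$ and $\F_{V^\ast}\F_V\cong(-1)^\ast[-d]$. Exchanging $V$ and $V^\ast$ gives (b), which implies (c).

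Assume (c). For $M\in\C$, we have $\F_\R(\delta_1)=\LL$ and $\F_\R(\delta_0\otimes M)=\pi^\ast M$. Therefore
\[
\hom(\pi_!\LL[1],M)=\hom(\LL,\pi^\ast M)=\hom(\delta_1,\delta_0\otimes M)=0.
\]
As $M$ is arbitrary, (a) follows.
\end{proof}

\section{Universality}

\begin{proof}[Proof of Theorem~\ref{thm:main}~{\rm(ii)}]
Since $\pi_!\LL=\chi_\LL(\Sph_\R)$, Proposition~\ref{prop:fourier} identifies the space in question with the space of maps $\mathcal Q\to\C$, where $\mathcal Q=\A/\Sph_\R$. In $\mathcal Q$, the cofibre sequence
\[
P\oplus N\to\Sph_\R\to\delta_0
\]
becomes a decomposition $1\cong P[1]\oplus N[1]$ of the unit. The two projectors are complementary idempotents in the commutative ring $\pi_0\mathrm{End}(1)$, which acts centrally on $\mathcal Q$. They split $\mathcal Q$ into the product of the parts on which one or the other vanishes:
\[
\mathcal Q\cong\mathcal Q/P\times\mathcal Q/N=\A/P\times\A/N.
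\]
The last equality holds because killing $P$ or $N$ already kills $\Sph_\R$. By Theorem~\ref{thm:quotient}, the first factor is $\W$, with the sheaf $\exp$. The automorphism $(-1)_!$ of $\A$ exchanges $P$ and $N$, so the second factor is $\W$, with the sheaf $(-1)^\ast\exp$.
\end{proof}

\section{The $\R_{>0}$-torsor}

By Theorem~\ref{thm:quotient}, a $\C$-valued point of $\Spec(\W)$, that is, a map $\W\to\C$, is an additive sheaf $\LL$ with $\chi_\LL(P)=0$. We let $\R_{>0}$ act on such sheaves by rescaling the variable.

In families, this works as follows. For a locally closed subset $Y\subset\R$, the map $m(x,y)=(xy,y)$ is an endomorphism of the group $\R\times Y$ over $Y$. So $\LL(xy)$ is an additive sheaf with coefficients in $\D(Y,\C)$, whose character is the composite of maps
\[
\A\to\A\otimes\D(Y)\xrightarrow{\ m_!\ }\A\otimes\D(Y)\xrightarrow{\ \chi_\LL\otimes1\ }\D(Y,\C).
\]
For $Y=\R_{>0}$, the map $m$ is a homeomorphism preserving $(-\infty,0)\times Y$. The action of $\R_{>0}$ on $\A$ therefore descends to $\A/P=\W$, and the coaction
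\[
\rho:\W\to\D(\R_{>0},\W)
\]
is the map classifying $\exp(xy)$. By the formula for $\chi$, its fibre at $y$ sends $M$ to $(M_{r/y})_r$. This is the rescaling action of \cite[Section 6]{Scholze}, in the coordinate $t=y^{-1}$.

\begin{proposition}\label{prop:torsor}
The $\W$-linear extension $\W\otimes\W\to\D(\R_{>0},\W)$ of $\rho$ is an equivalence.
\end{proposition}

\begin{proof}
Take $Y=\R$. The character of $\exp(xy)$ extends $\W$-linearly to a map
\[
\A\otimes\W\to(\D(\R,\W),\otimes).
\]
Its underlying functor is $\F_\R$, so it is an equivalence. Let $G=\F_\R(P)$. The substitution $x\mapsto xy$ shows that $G$ is constant on $\{y>0\}$ with value $\chi(P)=0$, and constant on $\{y<0\}$ with value $\chi(N)=\chi(H_0)[-1]=1[-1]$. Its fibre at $0$ is $\pi_!P=1[-1]$. Thus $G\cong G\otimes\Sph_{(-\infty,0]}$, and conversely $\Sph_{(-\infty,0]}[-1]$ is an extension of $G\otimes\delta_0$ by $G\otimes\Sph_{(-\infty,0)}$. So a map kills $G$ if and only if it kills $\Sph_{(-\infty,0]}$, and we get
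\[
\W\otimes\W=(\A\otimes\W)/P\cong\D(\R,\W)/\Sph_{(-\infty,0]}=\D(\R_{>0},\W).
\]
This equivalence is $\W$-linear, and on the first factor it classifies $\exp(xy)$.
\end{proof}

It remains to see that $\Spec(\W)$ covers $\Spec(\Sph)$ but has no section.

\begin{proposition}\label{prop:nontrivial}\leavevmode
\begin{enumerate}
\item[{\rm (a)}] The unit $\Sp\to\W$ has a colimit-preserving retraction.
\item[{\rm (b)}] If $\C$ has compact unit and there is a map $\W\to\C$, then $\C=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), the functor $\Gamma_c([0,1),-):\A\to\Sp$ kills every $\Sph_{(-\infty,b)}$, since $[0,1)\cap(-\infty,b)$ is half-open or empty. By \eqref{eq:conv} it factors through $\A/P=\W$, and it sends the unit $\delta_0$ to $\Sph$.

For (b), continuity and completeness say by Yoneda's lemma that
\[
\colim_{r>0}\Sph(r)=1\qquad\text{and}\qquad\colim_{r\to-\infty}\Sph(r)=0
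\]
in $\W$. The same then holds for the images of these objects in $\C$, where $1$ is compact. By the first formula, $\Sph(\epsilon)\to1$ has a section in $\C$ for some $\epsilon>0$. Twisting and composing, we see that $1\to\Sph(-n\epsilon)$ has a section for all $n\geq0$. By the second formula, this morphism is zero for large $n$. So the invertible object $\Sph(-n\epsilon)$ vanishes in $\C$, and $\C=0$.
\end{proof}

By (a), the identity functor on presentable stable $\infty$-categories is a retract of $-\otimes\W$. So base change to $\W$ is conservative, and a cosimplicial object that splits after base change is a retract of a split one. The Barr--Beck--Lurie theorem \cite[Theorem 4.7.3.5]{HA} then gives descent along $\Spec(\W)\to\Spec(\Sph)$. By Proposition~\ref{prop:torsor}, this cover is an $\R_{>0}$-torsor. By (b), it has no section over $\Sph$, over $\mathbb Z$, or over any other nonzero ring. This completes the proof of Theorem~\ref{thm:main}.

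\begin{thebibliography}{KSZ23}

\bibitem[BH25]{BH} Q.~Bai and Y.~Hu, \emph{Toric mirror symmetry for homotopy theorists}, arXiv:2501.06649.

\bibitem[DK16]{DK} A.~D'Agnolo and M.~Kashiwara, \emph{Riemann--Hilbert correspondence for holonomic $D$-modules}, Publ. Math. IH\'ES \textbf{123} (2016), 69--197.

\bibitem[Efi24]{Efimov} A.~I.~Efimov, \emph{K-theory and localizing invariants of large categories}, arXiv:2405.12169.

\bibitem[HM24]{HM} C.~Heyer and L.~Mann, \emph{6-functor formalisms and smooth representations}, arXiv:2410.13038.

\bibitem[KS90]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren der mathematischen Wissenschaften, vol.~292, Springer, 1990.

\bibitem[KSZ23]{KSZ} C.~Kuo, V.~Shende and B.~Zhang, \emph{On the Hochschild cohomology of Tamarkin categories}, arXiv:2312.11447.

\bibitem[KZ25]{KZ} T.~Kuwagaki and B.~Zhang, \emph{Almost mathematics, persistence modules, and Tamarkin category}, arXiv:2503.15933.

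\bibitem[Lau87]{Laumon} G.~Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES \textbf{65} (1987), 131--210.

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies, vol.~170, Princeton University Press, 2009.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Sch25]{Scholze} P.~Scholze, \emph{Wild Betti sheaves}, arXiv:2505.24599.

\bibitem[Tam18]{Tamarkin} D.~Tamarkin, \emph{Microlocal condition for non-displaceability}, Algebraic and analytic microlocal analysis, Springer, 2018, pp.~99--223.

\bibitem[Vai]{Vaintrob} D.~Vaintrob, \emph{Coherent-constructible correspondences and log-perfectoid almost mirror symmetry for the torus}, preprint.

\bibitem[Vol21]{Volpe} M.~Volpe, \emph{The six operations in topology}, arXiv:2110.10212.

\bibitem[Zha25]{Zhang} B.~Zhang, \emph{A remark on continuous K-theory and Fourier--Sato transform}, arXiv:2506.02329.

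\end{thebibliography}

\end{document}
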